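\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,natbib}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The scope of orthogonal independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers and Echenique proved that a continuous weak order on $\R^n$, $n\geq 3$, satisfies orthogonal independence exactly when it is spherical. We prove the same characterization in every dimension from two to infinity, and on every domain whose interior is connected and dense.

On the whole space we go further in two directions. First, the inner product can be dispensed with. If each change has some hyperplane of shifts that do not affect its desirability, then either a single hyperplane serves for all changes or the preference has a quadratic utility. Second, continuity can be dispensed with. We classify all weak orders that satisfy orthogonal independence, and deduce that a measurable utility is enough to make a preference on $\R^n$ spherical. Examples show that both of these results fail on convex subsets of the plane.
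\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the theory of spherical preferences is due to {\em orthogonal independence}, and how much to the setting in which that axiom was posed. The axiom comes from \citet{CE}. It concerns an agent who compares two vectors $x$ and $y$, and then sees both of them moved by a common vector $d$. It requires that
\[
x\succeq y \text{ and } d\perp (x-y)\ \Longrightarrow\ x+d\succeq y+d.
\]
Chambers and Echenique show that the continuous weak orders with this property are the \df{spherical} ones: those with a utility $c\norm{x}^2+v\cdot x$. Their theorem assumes that the dimension is finite and at least three, that every vector is an alternative, that an inner product is given in advance, and that the preference is continuous.

We remove each of these assumptions. Theorem~\ref{thm:main} covers every dimension other than one, where the axiom is vacuous, and every domain with connected dense interior. Theorem~\ref{thm:endog} lets the preference itself determine which shifts are orthogonal to a given change. Apart from one degenerate case, this notion of orthogonality turns out to be symmetric and bilinear, and utility is quadratic. Theorem~\ref{thm:algebraic} describes all weak orders that satisfy the axiom, continuous or not.

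Here are some environments that these results bring within reach.
\begin{itemize}
\item Voting over two issues. Euclidean preferences are characterized in the planar model of spatial voting, whether or not the policy space is bounded.
\item Bundles, budget shares and lotteries. The domain may be an orthant, a budget set or a simplex. The ideal point need not be feasible.
\item Risk. When ``orthogonal'' means ``uncorrelated,'' and means are allowed to vary, utility is a linear functional plus a multiple of the variance.
\item Non-Euclidean distance. Every norm has a notion of orthogonality. Among strictly convex norms on $\R^n$, only those that come from an inner product admit a nonlinear continuous preference that satisfies the axiom.
\end{itemize}

The assumptions cannot all be removed at once. Section~\ref{sec:limits} shows that Theorems~\ref{thm:endog} and~\ref{thm:algebraic} are false on restricted domains.

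\subsection{Related literature}

The closest result is Theorem~1 of \citet{CE}, and we know of no earlier extension of it. Its proof combines the additive representation theorem of \citet{debreu60}, which needs a product domain with three essential factors, with the description of orthogonally additive functions in \citet{sundaresan}. We use neither. Chambers and Echenique also make orthogonality endogenous, but to do so they take a cardinal utility as primitive. Theorem~\ref{thm:endog} is an ordinal counterpart to that result. We take from their paper the above form of the axiom, and the observation, which underlies their test for finite data, that spherical utility is linear in $(x,\norm{x}^2)$.

There is a large literature on functions with $f(x+y)=f(x)+f(y)$ for $x\perp y$, surveyed by \citet{sikorska}. \citet{GS} show that such a function can force an abstract orthogonality to come from an inner product, and \citet{SK} treat orthogonality defined by a bilinear form. Corollaries~\ref{cor:bilinear} and~\ref{cor:norm} are ordinal results in the same spirit. The group-valued functions in Theorem~\ref{thm:algebraic} are the orthogonally additive maps found by \citet{BR}. In that literature additivity is the hypothesis, while here it has to be extracted from an ordering.

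\citet{CES} and \citet{ES} derive quadratic utility from ordinal axioms about mixtures of indifferent alternatives; our axioms are about translations. Other foundations for Euclidean preferences are in \citet{BL}, \citet{azrieli} and \citet{eguia}. \citet{GMS} use orthogonality in normed spaces to study voting. The passage from local to global representations, which we face in Theorem~\ref{thm:main}, is studied for additive utility by \citet{CW}.

\section{Model and main results}

\subsection{Model and notation}

Throughout, $V$ is a real inner product space of dimension at least two, possibly infinite. We write $x\cdot y$ for the inner product and $B_r(p)$ for the open ball with center $p$ and radius $r$. A \df{hyperplane} is a linear subspace of codimension one.

A preference is a binary relation $\succeq$ on a set $X\subseteq V$, with strict part $\succ$ and symmetric part $\sim$. A function is \df{spherical} if it has the form $c\norm{x}^2+\lambda(x)$, with $c\in\R$ and $\lambda$ a continuous linear functional. A preference is spherical if such a function represents it.

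\subsection{Axioms and main result}

We use three axioms.

\medskip
\textbf{Weak order:} $\succeq$ is complete and transitive.

\medskip
\textbf{Continuity:} All upper and lower contour sets are closed in $X$.

\medskip
\textbf{Origin independent orthogonal independence (OIOI):} If $x$, $y$, $x+d$ and $y+d$ lie in $X$ and $d\perp(x-y)$, then $x\succeq y$ iff $x+d\succeq y+d$.
\medskip

\citet{CE} state OIOI as follows: $w+a\succeq w+b$ iff $w+a+d\succeq w+b+d$, whenever $d\perp a$ and $d\perp b$. The two forms are equivalent. In one direction, $d\perp(a-b)$. In the other, take $w=x$, $a=0$ and $b=y-x$.

\begin{theorem}\label{thm:main}
Let $\dim V\geq 2$, and suppose that the interior of $X\subseteq V$ is connected and dense in $X$. A preference on $X$ satisfies weak order, continuity and OIOI if and only if it is spherical.
\end{theorem}

When $V$ is a Hilbert space we can complete the square. The preference is then linear, or decreasing in the distance to a point $x^*\in V$, or increasing in that distance. The theorem applies to every convex subset of $\R^n$ of dimension at least two, by working in its affine hull. It also applies to domains with holes, and to domains on which indifference sets are disconnected.

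\subsection{An ordinal approach to endogenous orthogonality}

Now let $X=V$. OIOI says that the desirability of a change $u$ is unaffected by moving the status quo within the hyperplane $u^\perp$. The next axiom asks only that some hyperplane have this property.

\medskip
\textbf{Hyperplane independence:} For each $u\in V$ there is a hyperplane $H_u$ such that, for all $x\in V$ and $d\in H_u$, the pair $(x+u+d,\,x+d)$ is ranked in the same way as the pair $(x+u,\,x)$.
\medskip

Nothing is assumed about the dependence of $H_u$ on $u$. It need not be continuous, linear or symmetric, and $H_{2u}$ may differ from $H_u$.

\begin{theorem}\label{thm:endog}
Let $\dim V\geq 2$. A continuous weak order on $V$ satisfies hyperplane independence if and only if at least one of the following holds:
\begin{enumerate}
\item It is represented by $\frac12 Q(x,x)+\lambda(x)$, where $Q$ is a symmetric bilinear form and $\lambda$ is linear.
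\item There is a single hyperplane $H$ such that $x\succeq y$ iff $x+d\succeq y+d$, for all $x,y\in V$ and $d\in H$.
\end{enumerate}
\end{theorem}

The second case cannot be omitted, since it contains the quasilinear utility $f(x_1)+x_2$ for every continuous $f$. Under standard notions of orthogonality, however, it contributes only linear preferences. The rank of a bilinear form $M$ is the rank of the map $u\mapsto Mu=M(u,\cdot)$.

\begin{corollary}\label{cor:bilinear}
Let $M$ be any bilinear form on $V$ of rank at least two, and read $d\perp u$ as $M(u,d)=0$. A continuous weak order on $V$ satisfies OIOI in this sense if and only if it is represented by $cM(x,x)+\lambda(x)$, where $\lambda$ is linear and $c=0$ unless $M$ is symmetric.
\end{corollary}

For example, let $V$ be a space $L^2$ of random variables, of dimension at least three, and let $M$ be the covariance. Utility is then $\lambda(x)+c\operatorname{Var}(x)$.

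Given a norm $\nu$, the vector $u$ is \df{Birkhoff--James orthogonal} to $d$ if $\nu(u+td)\geq\nu(u)$ for all $t\in\R$.

\begin{corollary}\label{cor:norm}
Let $\nu$ be a strictly convex norm on $\R^n$, $n\geq 2$. Suppose that a continuous weak order on $\R^n$ has $x\succeq y$ iff $x+d\succeq y+d$ whenever $x-y$ is Birkhoff--James orthogonal to $d$. Then the preference is linear, or $\nu$ comes from an inner product.
\end{corollary}

\subsection{Preferences without continuity or completeness}

We return to the given inner product and keep $X=V$.

\begin{theorem}\label{thm:algebraic}
Let $\dim V\geq 2$. A preference on $V$ satisfies weak order and OIOI if and only if there are a totally ordered abelian group $G$ and additive maps $\alpha:\R\to G$ and $\beta:V\to G$ such that, with $F(x)=\alpha(\norm{x}^2)+\beta(x)$, one of the following holds:
\begin{enumerate}
\item $x\succeq y$ iff $F(x)\geq F(y)$.
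\item There are a unit vector $e$ and a weak order $\succeq_0$ on $\R$ such that $F(x)=F(y)$ implies $x-y\in\R e$, and
\[
x\succeq y\iff F(x)>F(y),\ \text{ or }\ F(x)=F(y)\text{ and }x\cdot e\succeq_0 y\cdot e.
\]
\end{enumerate}
\end{theorem}

So the spherical form survives, with values in a group, up to an arbitrary way of breaking ties in one direction. The second case does occur. On $\R^n$, rank lexicographically by $x_1,\ldots,x_{n-1}$, and then rank $x_n$ by a weak order with $0\sim_0 1\sim_0 2\succ_0 3$. This preference is not of the first kind, because $F(0)=F(e)=F(2e)$ forces $F(3e)=F(0)$.

\begin{corollary}\label{cor:measurable}
A preference on $\R^n$, $n\geq 2$, is spherical if and only if it satisfies OIOI and has a Lebesgue measurable utility function.
\end{corollary}

The same method handles incomplete strict preferences. For these, OIOI is read with $\succ$ in place of $\succeq$.

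\begin{proposition}\label{prop:incomplete}
A relation $\succ$ on $\R^n$, $n\geq2$, is irreflexive and transitive, has an open graph, and satisfies OIOI if and only if there is an open set $S\subseteq\R^{n+1}\setminus\{0\}$, closed under addition, such that
\[
x\succ y\iff (x-y,\ \norm{x}^2-\norm{y}^2)\in S.
\]
\end{proposition}

Two examples are the unanimous strict preference of finitely many spherical voters, and the threshold rule $q(x)>q(y)+1$ with $q$ spherical.

\section{On the limits of the results}\label{sec:limits}

\emph{Dimension.} On the line, $d\perp(x-y)$ means that $d=0$ or $x=y$, so every preference satisfies OIOI. The bound $\dim V\geq2$ in Theorem~\ref{thm:main} is therefore sharp.

\emph{Connectedness.} Let $X$ consist of the open unit discs centered at $(-10,0)$ and $(10,0)$, with utility $x_2$ on the first and $x_2+5$ on the second. The ranking of $x$ and $y$ depends only on $x-y$, so OIOI holds. By Lemma~\ref{lem:unique} below, the preference is not spherical.

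\emph{Theorem~\ref{thm:endog} fails on convex domains.} Take the utility $x_1/x_2$ on the open positive quadrant. The comparison of $x+u$ with $x$ is given by the sign of $u_1x_2-u_2x_1$, so hyperplane independence holds within the quadrant, with $H_u=\R u$ for $u\neq0$. No other line works when $u$ is positive, so no single line serves for all $u$. There is no quadratic utility either, since a polynomial that is constant on each ray of the quadrant is constant.

\emph{Theorem~\ref{thm:algebraic} fails on convex domains.} Let $X=\{x\in\R^2:\norm{x}<1,\ x_2>0\}$. Rank first by $\norm{x}$. If $\norm{x}=\norm{y}$ and $x_1>y_1$, let $x$ be better than, indifferent to, or worse than $y$ according to the sign of
\[
\chi=\frac{x_2-y_2}{x_1-y_1}-\frac{x_1-y_1}{2}.
\]
The ranking depends only on $x-y$ and $\norm{x}^2-\norm{y}^2$, so OIOI holds. Each semicircle is the graph of a function $k$ with $k''<-1$. On it,
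\[
\chi(x_1,y_1)=\int_0^1k'(tx_1+(1-t)y_1)\,dt-\frac{x_1-y_1}{2}
\]
is strictly decreasing in both arguments. So $\chi(a,b)<\chi(a,c)<\chi(b,c)$ for $a>b>c$. This excludes cycles, and the preference is a weak order.

For small $t>0$, the endpoints of a chord $u=(t,t^2/2)$ of a semicircle are indifferent, while those of a chord $2u$ are not. The first case of Theorem~\ref{thm:algebraic} would give $\beta(u)=0\neq\beta(2u)$. The second would make all these chords $u$ parallel. So neither case holds.

We do not classify the additional preferences that arise on restricted domains when the inner product or continuity is dropped.

\section{Intuition behind the theorems}

Under OIOI, a comparison can be slid along the perpendicular bisector of the two alternatives. Two comparisons in different directions have bisectors that meet, so they can be slid until they are head to tail, and then combined by transitivity. Comparisons can therefore be added, and this leads to Theorem~\ref{thm:algebraic}. Parallel comparisons cannot be aligned in this way, which accounts for the exceptional direction.

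Two changes can also be combined in either order, with the same outcome. In Theorem~\ref{thm:endog} this forces the effect of $u$ on the desirability of $v$ to match the effect of $v$ on the desirability of $u$. That is the source of the symmetric form.

On a small domain the bisectors may meet outside $X$, so Theorem~\ref{thm:main} needs a different argument. We use triangles inscribed in small circles to find a best direction at each point. These directions form the gradient of a distance function. OIOI then says that each chord of an indifference surface makes equal angles with the normals at its ends, which happens only for spheres and planes.

\section{Proof of Theorem~\ref{thm:main}}

For a weak order, let $s(x,y)$ be $1$, $0$ or $-1$ according as $x\succ y$, $x\sim y$ or $y\succ x$. Transitivity says that
\begin{equation}\label{eq:T}
s(x,z)=\sgn\big(s(x,y)+s(y,z)\big)\quad\text{whenever } s(x,y)s(y,z)\geq0.
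\end{equation}
We use three standard facts about continuous weak orders. The set $\{(x,y):x\succ y\}$ is open in $X\times X$. If $X$ is connected and $x\succ y$, then $\{z:x\succ z\succ y\}$ is nonempty and open in $X$. If $X\subseteq\R^n$, there is a continuous utility \citep{debreu64}.

\subsection{Necessity}

If $q(x)=c\norm{x}^2+\lambda(x)$, then
\[
q(x+d)-q(y+d)=q(x)-q(y)+2c\,d\cdot(x-y).
\]
This gives OIOI. The other two axioms are immediate.

\subsection{Sufficiency}

We start with two elementary lemmas.

\begin{lemma}\label{lem:unique}
If two nonzero spherical functions represent the same preference on a nonempty open subset of $\R^n$, $n\geq2$, then each is a positive multiple of the other.
\end{lemma}

\begin{proof}
The functions have the same level sets there, so their gradients $2cx+v$ and $2c'x+v'$ are parallel. If $c=c'=0$, the functions are proportional. Otherwise, say $c\neq0$. The fixed vector $cv'-c'v$ is then parallel to every vector in an open set, so it is zero, and again the functions are proportional. The factor is positive because they induce the same order.
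\end{proof}

\begin{lemma}\label{lem:dense}
Let $\succeq$ be a continuous weak order on $X$, and let $X_0$ be a connected dense subset of $X$. A continuous $q:X\to\R$ that represents $\succeq$ on $X_0$ represents it on $X$.
\end{lemma}

\begin{proof}
By approximation from $X_0$, $x\succ y$ implies $q(x)\geq q(y)$, and $q(x)>q(y)$ implies $x\succeq y$. If $x\succ y$, connectedness and density give $a,b\in X_0$ with $x\succ a\succ b\succ y$. Hence $q(x)\geq q(a)>q(b)\geq q(y)$. If $q(x)>q(y)$, there are likewise $a,b\in X_0$ with $q(x)>q(a)>q(b)>q(y)$. Hence $x\succeq a\succ b\succeq y$.
\end{proof}

From here through Proposition~\ref{prop:global}, $X$ is a connected open subset of $\R^n$, $n\geq2$, and $\succeq$ satisfies the three axioms. Let $U$ be a continuous utility. When $B_r(p)\subseteq X$, define
\[
\tau_p(u)=s(p+u/2,\,p-u/2)\qquad\text{for }\norm{u}<2r.
\]
This function is odd, and the sets where it equals $1$ and $-1$ are open. If $x$ and $y$ are equidistant from $p$, their midpoint differs from $p$ by a vector orthogonal to $x-y$. So OIOI gives
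\begin{equation}\label{eq:chord}
s(x,y)=\tau_p(x-y)\quad\text{whenever }\norm{x-p}=\norm{y-p}<r.
\end{equation}

\begin{lemma}\label{lem:direction}
If $B_r(p)\subseteq X$, then one of the following holds:
\begin{enumerate}
\item[(a)] $\tau_p(u)=0$ whenever $\norm{u}<2r$.
\item[(b)] There is a unit vector $g$ such that $\tau_p(u)=1$ whenever $\norm{u}^2<2r\,g\cdot u$.
\end{enumerate}
In case (b), on each sphere with center $p$ and radius $\rho<r$, the function $U$ has the unique maximizer $p+\rho g$ and the unique minimizer $p-\rho g$.
\end{lemma}

\begin{proof}
Take $p=0$ and write $\tau=\tau_p$. If $g$ is a unit vector, $\norm{y}=\rho$ and $u=\rho g\pm y$, then $\norm{u}^2=2\rho\,g\cdot u$. With \eqref{eq:chord}, this proves the last assertion.

Suppose first that $n=2$. Since $\tau$ is odd and circles are connected, $\tau$ vanishes somewhere on every small circle about $0$. Choose nonzero $z_k\to0$ with $\tau(z_k)=0$ and $z_k/\norm{z_k}\to z$. Let $g\perp z$ be a unit vector, and let $D$ be the open disc $\{u:\norm{u}^2<2r\,g\cdot u\}$.

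\emph{Step 1: on $D$, $\tau(u)$ depends only on $g\cdot u$.} Let $K\subseteq D$ be compact. By the law of sines, the circumradius of the triangle with vertices $0$, $u$, $u\pm z_k$ converges to $\norm{u}^2/(2g\cdot u)<r$, uniformly for $u\in K$. For large $k$, translate this triangle so that its circumcenter is $0$. Then \eqref{eq:T} and \eqref{eq:chord} give $\tau(u\pm z_k)=\tau(u)$ for all $u\in K$.

Now let $u,u'\in D$ differ by a multiple of $z$, and let $K\subseteq D$ be a compact neighborhood of the segment joining them. Starting at $u$ and taking repeated steps $z_k$, or repeated steps $-z_k$, we stay in $K$ and reach points $u_k\to u'$ with $\tau(u_k)=\tau(u)$. If $\tau(u')\neq0$, openness gives $\tau(u)=\tau(u')$. The same holds with $u$ and $u'$ exchanged, so $\tau(u)=\tau(u')$ in all cases. Thus $\tau(u)=h(g\cdot u)$ on $D$, where $h(t)=\tau(tg)$ for $0<t<2r$.

\emph{Step 2: $h$ is constant.} Let $x(\theta)=\rho(g\cos\theta+z\sin\theta)$ with $\rho<r$. For $0\leq\theta_1<\theta_2\leq\pi$, the chord $u=x(\theta_1)-x(\theta_2)$ satisfies
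\[
\norm{u}^2=4\rho^2\sin^2\tfrac{\theta_2-\theta_1}{2}\leq4\rho^2\sin\tfrac{\theta_2-\theta_1}{2}\sin\tfrac{\theta_2+\theta_1}{2}=2\rho\,g\cdot u,
\]
so $u\in D$. Given $t\in(0,2r)$, set $\rho=t/2$ and take $m+1$ points on this semicircle whose $g$-coordinates are spaced $t/m$ apart. Then \eqref{eq:T} and \eqref{eq:chord} give $h(t)=h(t/m)$. So $h(t)=h(t')$ whenever $t/t'$ is rational. If $h$ takes a nonzero value, it takes it on an interval, and hence everywhere.

If $h\equiv\pm1$, then (b) holds with $\pm g$. If $h\equiv0$, then for each $\rho<r$ every point of norm $\rho$ is indifferent to $\rho g$, so (a) holds.

For general $n$, fix $\rho\in(0,r)$ and let $\rho g$ maximize $U$ on the sphere of radius $\rho$. Apply the planar case to each two-dimensional subspace containing $g$. If (b) holds in such a subspace, its unit vector is $g$, by uniqueness of the maximizer. So (b) holds there when $\tau(2\rho g)=1$, and (a) holds there otherwise. This criterion does not depend on the subspace, and the subspaces cover $\R^n$.
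\end{proof}

Both the case that obtains and the vector $g$ are determined by $\tau_p$ near $0$, so they do not depend on $r$. Call $p$ \df{central} in case (a) and \df{regular} in case (b), and write $g_p$ for $g$. The set $X_0$ of regular points is open, because strict preference is open. The map $p\mapsto g_p$ is continuous on $X_0$, because the maximizer in Lemma~\ref{lem:direction} is unique.

\begin{lemma}\label{lem:central}
If $U$ is not constant, at most one point is central.
\end{lemma}

\begin{proof}
Let $p'$ be central and $p$ regular. If $g_p$ is not parallel to $p-p'$, there is $u\perp(p-p')$ with $g_p\cdot u>0$. OIOI then gives $0=\tau_{p'}(tu)=\tau_p(tu)=1$ for small $t>0$, which is absurd. So $g_p$ is parallel to $p-p'$.

If there are two central points, it follows that the open set $X_0$ lies on the line through them, and so is empty. Then any two sufficiently close points are indifferent, as their midpoint is central. So $U$ is locally constant, and hence constant.
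\end{proof}

Total indifference is spherical, so assume that $U$ is not constant. As $n\geq2$, the set $X_0$ is then connected and dense in $X$.

\begin{lemma}\label{lem:gradient}
The function $U$ has no local minimum in $X_0$. If $\psi$ is $C^1$ near $p\in X_0$, and $\nabla\psi(x)$ is a positive multiple of $g_x$ for all $x$ near $p$, then $\psi$ represents $\succeq$ on a neighborhood of $p$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $C^1$ curve in $X_0$ with $g_{\gamma(t)}\cdot\gamma'(t)>0$. Fix $t_0$ and $r$ with $B_{2r}(\gamma(t_0))\subseteq X_0$. For $t'<t''$ near $t_0$, let $u=\gamma(t'')-\gamma(t')$, and let $m$ be the midpoint of these two points. Continuity of $g$ gives $\norm{u}^2<2r\,g_m\cdot u$, so $\gamma(t'')\succ\gamma(t')$. Hence $U$ strictly increases along $\gamma$. Taking $\gamma(t)=p+tg_p$ proves the first claim.

For the second, choose a $C^1$ chart from a neighborhood of $p$ onto a ball, with $\psi$ as its first coordinate. If $\psi(x)>\psi(y)$, the segment from $y$ to $x$ in this chart is a curve of the above kind, so $x\succ y$. By continuity, $\psi(x)=\psi(y)$ implies $x\sim y$.
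\end{proof}

\begin{proposition}\label{prop:local}
Every $p\in X_0$ has a neighborhood on which $\succeq$ is represented by a spherical function with nonvanishing gradient.
\end{proposition}

\begin{proof}
\emph{Step 1: a utility with gradient $g$.} Choose $r$ with $B_{4r}(p)\subseteq X_0$, and let $a=U(p-rg_p)$. By Lemmas~\ref{lem:direction} and~\ref{lem:gradient}, $p-rg_p$ is the only minimizer of $U$ on the closure of $B_r(p)$. So $U(p)>a$. Let $\psi(x)$ be the distance from $x$ to the compact set
\[
K=\{y:\norm{y-p}\leq3r,\ U(y)\leq a\}.
\]
For $x\in B_r(p)\setminus K$ we have $0<\psi(x)<2r$, and $U>a$ on $B_{\psi(x)}(x)$. A point of $K$ nearest to $x$ therefore minimizes $U$ on the boundary of this ball, and must equal $x-\psi(x)g_x$.

The distance to a compact set is differentiable at any outside point $x$ with a unique nearest point $y$, and its gradient there is $(x-y)/\norm{x-y}$. Thus $\nabla\psi=g$ near $p$. By Lemma~\ref{lem:gradient}, $\psi$ represents $\succeq$ on an open neighborhood $N\subseteq B_r(p)\setminus K$ of $p$.

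\emph{Step 2: $g$ is affine on an indifference surface.} The set $\Sigma=\{x\in N:\psi(x)=\psi(p)\}$ is a $C^1$ hypersurface with unit normal $g$. Let $x,y\in\Sigma$ be distinct, and let $d\perp(x-y)$. By OIOI, $\psi(x+td)=\psi(y+td)$ for small $t$. Differentiating gives $(g_x-g_y)\cdot d=0$. Hence
\[
g_x-g_y=\kappa(x,y)(x-y)
\]
for a scalar $\kappa(x,y)$. Adding these equations around a nondegenerate triangle in $\Sigma$ shows that its three scalars are equal.

If $\Sigma$ is not contained in a line, it follows that $\kappa(p,x)=\kappa(p,y)$ for all $x,y\in\Sigma\setminus\{p\}$. (When $p,x,y$ are collinear, compare both with a point of $\Sigma$ off their line.) If $\Sigma$ is contained in a line, then $g_x-g_y$ is both parallel and orthogonal to that line, so all the scalars vanish. In either case there are $\kappa\in\R$ and $b\in\R^n$ with $g_y=\kappa y+b$ for all $y\in\Sigma$.

\emph{Step 3: off the surface.} The continuous field $g$ has an integral curve through each point of $N$, by Peano's theorem. Such a curve has unit speed, and the $1$-Lipschitz function $\psi$ increases along it at unit rate. So the curve is straight, and $g$ is constant on it. Every $x$ near $p$ can therefore be written as $x=y+tg_y$, with $y\in\Sigma$, $t=\psi(x)-\psi(p)$ and $g_x=g_y$. Then
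\[
\kappa x+b=(1+\kappa t)g_x,
\]
and $1+\kappa t>0$ for $x$ near $p$. Apply Lemma~\ref{lem:gradient} to $\frac{\kappa}{2}\norm{x}^2+b\cdot x$.
\end{proof}

Scale each local representation so that its vector of coefficients has norm one. By Lemma~\ref{lem:unique}, that vector is locally constant in $p$, and hence constant on $X_0$. So a single spherical function $q$, with $\nabla q\neq0$ on $X_0$, represents $\succeq$ near every point of $X_0$. It remains to compare distant points.

\begin{proposition}\label{prop:global}
The function $q$ represents $\succeq$ on $X$.
\end{proposition}

\begin{proof}
Each $x\in X_0$ is the center of a ball $N_x\subseteq X_0$ on which $q=f_x\circ U$. Here $f_x$ is an increasing bijection from the interval $U(N_x)$ onto the open interval $q(N_x)$. So $U(N_x)$ is open and $f_x$ is continuous.

We claim that if $U(x)=U(y)$, then $f_x-f_y$ is constant near this common value. Moving $y$ slightly along its level surface of $q$ changes neither $U(y)$ nor the germ of $f_y$. That surface is a sphere, or is flat and normal to $\nabla q$. So we may assume that $y\notin x+\R\nabla q(x)$. Choose $d\perp(x-y)$ with $\nabla q(x)\cdot d\neq0$. For small $t$, OIOI and the formula for $q$ give
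\[
U(x+td)=U(y+td),\qquad q(x+td)-q(y+td)=q(x)-q(y).
\]
The values $U(x+td)$ fill a neighborhood of $U(x)$, which proves the claim.

For any $x,y\in X_0$, applying the claim to points of $N_x$ and $N_y$ shows that $f_x-f_y$ is locally constant on $U(N_x)\cap U(N_y)$. The Stieltjes measures of the functions $f_x$ therefore agree on overlaps, and define a locally finite measure on the open interval $U(X_0)$. Let $f$ be a distribution function of this measure. It differs from each $f_x$ by a constant, so it is strictly increasing and $f\circ U-q$ is locally constant on $X_0$. Since $X_0$ is connected, $f\circ U-q$ is constant. So $q$ represents $\succeq$ on $X_0$, and on $X$ by Lemma~\ref{lem:dense}.
\end{proof}

Next let $X$ be open and connected in a space $V$ of any dimension. We may assume that $a\succ b$ for some $a,b\in X$. Fix a polygonal path from $a$ to $b$ in $X$. For each finite-dimensional subspace $E$ that contains this path and has dimension at least two, let $X_E$ be the component of $X\cap E$ containing $a$. By the finite-dimensional case and Lemma~\ref{lem:unique}, exactly one spherical function $q_E$ on $E$ represents $\succeq$ on $X_E$ and has $q_E(a)-q_E(b)=1$.

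By uniqueness, $q_{E'}$ extends $q_E$ when $E\subseteq E'$. So these functions define $q(x)=c\norm{x}^2+\lambda(x)$ on $V$, with $\lambda$ linear. Any two points of $X$ lie in some $X_E$, so $q$ represents $\succeq$. Since $q>q(b)$ near $a$, the functional $\lambda$ is bounded below on a ball, and hence continuous.

For a general $X$ as in the theorem, apply this to the interior of $X$ and use Lemma~\ref{lem:dense}. \qed

\section{Proof of Theorem~\ref{thm:endog}}

Write $\sigma_u(x)=s(x+u,x)$. Hyperplane independence says that $\sigma_u$ is invariant under translation by $H_u$.

\subsection{Necessity}

In the first case of the theorem, $\sigma_u$ is the sign of an affine function, so it is invariant along a hyperplane. In the second, take $H_u=H$.

\subsection{Sufficiency}

Call $u$ \df{active} if $\sigma_u$ is not constant. For active $u$ the hyperplane $H_u$ is unique, because two distinct hyperplanes span $V$. Call $u$ and $v$ \df{transverse} if both are active and $H_u\neq H_v$. If there is no transverse pair, the second case of the theorem holds. So assume that there is one. Until the last paragraph of the proof, assume also that $V$ is finite-dimensional.

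An \df{index} for $u$ is a nonconstant affine function $a$ with $\sigma_u=\sgn a$. It is unique up to a positive factor, if it exists. We write $\dot a$ for its linear part.

\begin{lemma}\label{lem:index}
If $u$ and $v$ are transverse, they have indices $a$ and $b$ such that $a(x)+b(x+u)$ is an index for $u+v$, and $\dot a(v)=\dot b(u)$.
\end{lemma}

\begin{proof}
Since $V$ is connected, $\sigma_u$ vanishes somewhere, and hence on a translate of $H_u$. Similarly, $\sigma_v(\cdot+u)$ vanishes on a translate of $H_v$. The two translates meet at a point $p$. Write
\[
\sigma_u(p+x)=h_1(\ell_1x),\quad\sigma_v(p+u+x)=h_2(\ell_2x),\quad\sigma_{u+v}(p+x)=h_3(\ell_3x),
\]
where $\ell_1,\ell_2,\ell_3$ are linear functionals with kernels $H_u,H_v,H_{u+v}$. By \eqref{eq:T},
\begin{equation}\label{eq:restrict}
h_3\circ\ell_3=h_2\circ\ell_2\text{ on }H_u,\qquad h_3\circ\ell_3=h_1\circ\ell_1\text{ on }H_v.
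\end{equation}
So $h_3$ is not constant, while $h_3\circ\ell_3=0$ on $H_u\cap H_v$. It follows that $\ell_3$ vanishes on $H_u\cap H_v$, and is a linear combination of $\ell_1$ and $\ell_2$. Both coefficients are nonzero by \eqref{eq:restrict}. After rescaling $\ell_1$ and $\ell_2$, we may take $\ell_3=\ell_1+\ell_2$.

Now \eqref{eq:restrict} says that $h_1$, $h_2$ and $h_3$ are the same function $h$. Since $(\ell_1,\ell_2)$ maps onto $\R^2$, \eqref{eq:T} gives
\[
h(t+t')=\sgn(h(t)+h(t'))\quad\text{whenever }h(t)h(t')\geq0.
\]
Thus $h(kt)=h(t)$ for positive integers $k$, and hence for positive rationals. The sets $\{h=1\}$ and $\{h=-1\}$ are open, so $h$ is constant on each of $(0,\infty)$ and $(-\infty,0)$. As $h(0)=0$ and $h$ is not constant, $h(1)$ and $h(-1)$ must have opposite signs. Reversing the signs of the $\ell_i$ if necessary, we have $h=\sgn$. Take $a(x)=\ell_1(x-p)$ and $b(x)=\ell_2(x-p-u)$.

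Exchanging $u$ and $v$ produces a second index for $u+v$. By uniqueness of indices, there are $\mu,\mu'>0$ such that
\[
a(x)+b(x+u)=\mu\,a(x+v)+\mu'\,b(x)\quad\text{for all }x.
\]
The linear parts $\dot a$ and $\dot b$ are independent, so $\mu=\mu'=1$. The equation then reads $\dot b(u)=\dot a(v)$.
\end{proof}

Every active vector is transverse to a member of the given transverse pair. So every active vector has an index.

\begin{lemma}\label{lem:rules}
Let $a$ and $b$ be any indices for $u$ and $v$.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are transverse, then $\sgn\dot a(v)=\sgn\dot b(u)$.
\item[(b)] If $u$ and $v$ are transverse and $\dot a(v)=\dot b(u)\neq0$, then $a(x)+b(x+u)$ is an index for $u+v$.
\item[(c)] For rational $t\neq0$, the vector $tu$ has an index with linear part $t\dot a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices in Lemma~\ref{lem:index} are $\mu a$ and $\mu'b$ for some $\mu,\mu'>0$, and $\mu\dot a(v)=\mu'\dot b(u)$. This proves (a). Under the hypothesis of (b) it gives $\mu=\mu'$, which proves (b).

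For (c), let $k$ be a positive integer. If $\sigma_w$ is constant, so is $\sigma_{kw}$, by \eqref{eq:T}. If $w$ has an index $f$, then \eqref{eq:T} gives $\sigma_{kw}(x)=\sgn f(x)$ whenever $|f(x)|>k|\dot f(w)|$. So $kw$ is active, and the linear part of its index is a positive multiple of $\dot f$. Taking $w=u/m$ proves (c) for $t=k/m>0$. Finally, $-f(x-w)$ is an index for $-w$.
\end{proof}

Fix an active vector $e$, and let $\ell$ be the linear part of an index for $e$. Define
\[
\Omega=\{u:u\text{ is transverse to }e\text{ and }\ell(u)\neq0\}.
\]
A vector $u$ is transverse to $e$ exactly when $\sigma_u$ takes both values $1$ and $-1$ on some translate of $H_e$. This is an open condition on $u$. So $\Omega$ is nonempty and open, and $\Omega=-\Omega$. By Lemma~\ref{lem:rules}(a), each $u\in\Omega$ has exactly one index whose linear part $\ell_u$ satisfies $\ell_u(e)=\ell(u)$.

\begin{lemma}\label{lem:form}
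There is a symmetric bilinear form $Q$, of rank at least two, with $\ell_u=Qu$ for all $u\in\Omega$.
\end{lemma}

\begin{proof}
Let $u,v\in\Omega$, and let $t\neq0$ be rational. By parts (b) and (c) of Lemma~\ref{lem:rules}, $u+te$ has an index with linear part $\ell_u+t\ell$. So $u+te$ is transverse to $v$ for all but at most one such $t$. For these $t$, part (a) gives
\[
\sgn\big(\ell_u(v)+t\ell(v)\big)=\sgn\ell_v(u+te)=\sgn\big(\ell_v(u)+t\ell(v)\big).
\]
Since $\ell(v)\neq0$ and these $t$ are dense in $\R$, we obtain $\ell_u(v)=\ell_v(u)$.

Choose a basis $v_1,\ldots,v_n$ of $V$ inside $\Omega$, and define $Q(v_i,v_j)=\ell_{v_i}(v_j)$. Then $Q$ is symmetric. For $u\in\Omega$ we have $\ell_u(v_i)=\ell_{v_i}(u)=Q(u,v_i)$, so $\ell_u=Qu$. Also $Q(e,v_i)=\ell_{v_i}(e)=\ell(v_i)$, so $Qe=\ell$. As $\ell$ and $\ell_{v_1}$ are independent, the rank is at least two.
\end{proof}

Let $V'=V\setminus\ker Q$. This set is open and connected, because $\ker Q$ has codimension at least two.

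\begin{lemma}\label{lem:linear}
There is a linear functional $\lambda$ such that, for every $u\in V'$,
\begin{equation}\label{eq:index}
\sigma_u(x)=\sgn\big(Q(u,x)+\tfrac12Q(u,u)+\lambda(u)\big)\quad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $u\in V'$ for which \eqref{eq:index} holds with some number $\lambda(u)$, which is then unique. By Lemma~\ref{lem:form}, $\Omega\subseteq\Gamma$. Call a pair $(u,v)$ \df{generic} if $Qu$ and $Qv$ are independent and $Q(u,v)\neq0$. By Lemma~\ref{lem:rules}(b), a generic pair in $\Gamma$ satisfies
\begin{equation}\label{eq:cauchy}
u+v\in\Gamma\quad\text{and}\quad\lambda(u+v)=\lambda(u)+\lambda(v).
\end{equation}

Let $w\in V'$. The set $\Omega+\Omega=\Omega-\Omega$ is a neighborhood of $0$. So there are $w_0=0,w_1,\ldots,w_m=w$ with all the differences $w_j-w_{j-1}$ in $\Omega$. For fixed $w_j\in V'$, the vectors $y$ such that $(y,w_j-y)$ is generic are dense, and they lie in $V'$. By perturbing $w_{m-1},\ldots,w_1$ in turn, we can therefore make $(w_{j-1},w_j-w_{j-1})$ generic for all $j\geq2$, while keeping the differences in $\Omega$. Then \eqref{eq:cauchy} gives $w\in\Gamma$. Thus $\Gamma=V'$.

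The function $\lambda$ is continuous on $V'$. Indeed, given $u$ and $\varepsilon>0$, choose $x$ at which the affine function in \eqref{eq:index} equals $\varepsilon$. Then $\sigma_{u'}(x)=1$ for $u'$ near $u$, so $\liminf_{u'\to u}\lambda(u')\geq\lambda(u)-\varepsilon$. The upper bound is symmetric.

Generic pairs are dense, so $\lambda(u+v)=\lambda(u)+\lambda(v)$ whenever $u,v,u+v\in V'$. In particular $\lambda(2u)=2\lambda(u)$, and $\lambda$ preserves midpoints on every ball in $V'$. Being continuous, it is affine on each such ball. As $V'$ is connected, $\lambda$ is the restriction of one affine function. That function is linear because $\lambda(2u)=2\lambda(u)$.
\end{proof}

Let $q(x)=\frac12Q(x,x)+\lambda(x)$. Lemma~\ref{lem:linear} says that $s(x,y)=\sgn(q(x)-q(y))$ whenever $x-y\in V'$. Suppose that $x-y\in\ker Q$. If $x\succ y$, the nonempty open set $\{z:x\succ z\succ y\}$ contains a point $z\notin y+\ker Q$, and then $q(x)>q(z)>q(y)$. If $q(x)>q(y)$, the same argument applied to $\{z:q(x)>q(z)>q(y)\}$ gives $x\succ y$. So $q$ represents $\succeq$.

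This representation is unique up to a positive factor. To see why, we use a fact from linear algebra.
\begin{quote}
$(*)$ If $M$ is bilinear, $Q$ has rank at least two, and $Mu$ is a multiple of $Qu$ whenever $Qu\neq0$, then $M$ is a multiple of $Q$.
\end{quote}
Indeed, comparing $u$, $v$ and $u+v$ shows that the multiples agree when $Qu$ and $Qv$ are independent. So they agree on all of $V\setminus\ker Q$, which spans $V$. Now let $q'$ be another representation of the same form, with bilinear part $Q'$. For $u\in V'$, the function $q'(\cdot+u)-q'$ is an index for $u$, and so is a positive multiple of $q(\cdot+u)-q$. By $(*)$ applied to $Q'$, the multiple does not depend on $u$. Evaluating at $0$ shows that $q'$ is a positive multiple of $q$.

Finally, let $V$ be infinite-dimensional, with $u$ and $v$ transverse. Choose a finite-dimensional subspace $E_0$ that contains $u$, $v$, points showing that both are active, and a vector in $H_u\setminus H_v$. On every finite-dimensional $E\supseteq E_0$, the preference satisfies hyperplane independence, and $u$ and $v$ remain transverse. So it has a quadratic representation $q_E$ as above. Scale each $q_E$ to agree with a fixed $q_{E_0}$ on $E_0$. By uniqueness these functions are consistent, and together they give the required representation on $V$. \qed

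\subsection{Proof of Corollaries~\ref{cor:bilinear} and~\ref{cor:norm}}

That the utilities in Corollary~\ref{cor:bilinear} satisfy the axiom is a direct computation. For the rest, note that hyperplane independence holds in both corollaries. In the first, any hyperplane in $\ker Mu$ serves as $H_u$. In the second, the kernel of any subgradient of $\nu$ at $u\neq0$ does.

Suppose that the second case of Theorem~\ref{thm:endog} holds. Then $H_u=H$ for every active $u$, so the active vectors lie in a proper subspace $L$. In Corollary~\ref{cor:bilinear}, $L=\{u:Mu=0\text{ on }H\}$, which is proper because the rank of $M$ is at least two. In Corollary~\ref{cor:norm}, $L$ is the set of $u$ that minimize $\nu$ on $u+H$, which is a line by strict convexity.

If $x\succ y$, choose $z\notin(x+L)\cup(y+L)$ with $x\succ z\succ y$. Neither $x-z$ nor $z-y$ is active, so $x+d\succ z+d\succ y+d$ for every $d$. The preference is thus invariant under all translations. By Theorem~\ref{thm:main} it is spherical, and translation invariance makes it linear.

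Otherwise the first case holds, with $Q$ of rank at least two. Each $u\notin\ker Q$ is then active, with $H_u=\ker Qu$. In Corollary~\ref{cor:bilinear}, $Mu$ is a nonzero multiple of $Qu$ for these $u$. By $(*)$, $M$ is a nonzero multiple of $Q$, as required.

In Corollary~\ref{cor:norm}, every subgradient of $\nu$ at $u\notin\ker Q$ is a multiple of $Qu$, and takes the value $\nu(u)$ at $u$. So $Q(u,u)\neq0$, and $\nu$ is differentiable at $u$ with derivative $\nu(u)Qu/Q(u,u)$. The ratio $\nu(u)^2/Q(u,u)$ therefore has derivative zero on the connected dense set $V\setminus\ker Q$. Hence $\nu^2$ is a quadratic form. \qed

\section{Proof of Theorem~\ref{thm:algebraic}}

Let $W=V\times\R$ and $\delta(x,y)=(x-y,\ \norm{x}^2-\norm{y}^2)$. For $a\in W$, write $\bar a$ for its component in $V$, and call $a$ \df{vertical} if $\bar a=0$. Every nonvertical vector equals $\delta(x,y)$ for some pair $(x,y)$. The other pairs with this value are exactly the pairs $(x+d,y+d)$ with $d\perp(x-y)$. So OIOI says that the ranking of distinct $x$ and $y$ depends only on $\delta(x,y)$.

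\subsection{Necessity}

Both cases define weak orders, and $F(x)-F(y)$ depends only on $\delta(x,y)$. In the second case, if $F(x)=F(y)$ and $x\neq y$, then a shift $d\perp(x-y)$ changes neither $x\cdot e$ nor $y\cdot e$. So OIOI holds.

\subsection{Sufficiency}

The first step does not use completeness.

\begin{lemma}\label{lem:chain}
Let $R$ be a transitive relation on $V$ that satisfies OIOI, and let $C=\{\delta(x,y):x\mathrel{R}y,\ x\neq y\}$. Suppose that $c_1,\ldots,c_m\in C$, that the $\bar c_i$ are not all parallel, and that $\sum_i\bar c_i\neq0$. Then $\sum_ic_i\in C$.
\end{lemma}

\begin{proof}
Let $m=2$, with $c_1=(u,t)$ and $c_2=(v,t')$. As $u$ and $v$ are independent, there is $y$ with
\[
2y\cdot u=t-\norm{u}^2\quad\text{and}\quad 2y\cdot v=t'+\norm{v}^2.
\]
Then $\delta(y+u,y)=c_1$ and $\delta(y,y-v)=c_2$. By OIOI and transitivity, $(y+u)\mathrel{R}(y-v)$. So $c_1+c_2\in C$.

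Let $m\geq3$, and let $L$ be the line spanned by $\sum_i\bar c_i$. The $\bar c_i$ fail to be all parallel exactly when one of them lies outside $L$. If some $\bar c_i$ lies in $L$, use the case $m=2$ to merge $c_i$ with a term whose component lies outside $L$. If none does, merge any two terms with independent components. In either case we are left with $m-1$ elements of $C$, one of which has its component outside $L$. The result follows by induction.
\end{proof}

Now let $R$ be the weak order $\succeq$. Let $S$ be the set of finite sums of elements of $C$, including the empty sum $0$, and let $N=W\setminus(S\cup-S)$. By completeness, $C\cup-C$ contains every nonvertical vector. So all elements of $N$ are vertical.

We claim that $P=S\cup N$ is closed under addition. If $v\in N$ and $c\in C$, then $c+v\in C$; for otherwise $-c-v\in C$, and so $-v\in S$. Hence $N+(S\setminus\{0\})\subseteq S$. If $v,v'\in N$ and $v+v'\notin P$, then $-(v+v')\in S\setminus\{0\}$. Adding $v$ gives $-v'\in S$, a contradiction. This proves the claim.

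Since $P\cup-P=W$, the quotient $G=W/(P\cap-P)$ is a totally ordered abelian group, whose nonnegative elements are the image of $P$. Let $A:W\to G$ be the quotient map. Put $\alpha(t)=A(0,t)$ and $\beta(x)=A(x,0)$, so that $F(x)-F(y)=A(\delta(x,y))$. Then $x\succeq y$ implies $F(x)\geq F(y)$. By completeness, $F(x)>F(y)$ implies $x\succ y$. If $F(x)=F(y)$ always implies $x\sim y$, the first case of the theorem holds.

Otherwise there is $a\in C\cap\ker A$ with $-a\notin C$. Let $e=\bar a/\norm{\bar a}$. Suppose that some $k\in\ker A$ has $\bar k\notin\R e$. The vectors $-a$, $k$ and $-k$ lie in $P$ and are not vertical, so they lie in $S$. Expand each of them in the identity
\[
-a=(-a)+k+(-k).
\]
This writes $-a$ as a sum of elements of $C$ whose components are not all parallel. Lemma~\ref{lem:chain} gives $-a\in C$, a contradiction.

Thus $F(x)=F(y)$ implies $x-y\in\R e$. For such $x$ and $y$, OIOI gives $x\succeq y$ iff $(x\cdot e)e\succeq(y\cdot e)e$. The second case of the theorem holds, with $t\succeq_0t'$ iff $te\succeq t'e$. \qed

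\subsection{Proof of Corollary~\ref{cor:measurable}}

Only sufficiency needs proof. Let $U$ be a measurable utility, and keep the notation above. The graph of $\succeq$ is measurable, and by completeness it has positive measure. So it contains a compact set of positive measure that avoids the diagonal. The image of this set under $\delta$ has positive measure, because $\delta$ is a submersion off the diagonal. By Steinhaus's theorem, the sum of two sets of positive measure has nonempty interior. So the interior $O$ of $P$ is nonempty.

Since $G$ is totally ordered, $P$ is closed under multiplication by positive rationals, as well as under addition. Hence $O$ is an open convex cone, and $O+P\subseteq O$. If $0\in O$, then $P=W$ and $F\equiv0$. The second case of Theorem~\ref{thm:algebraic} is then impossible, and $\succeq$ is total indifference.

If $0\notin O$, some linear functional $f$ on $W$ is positive on $O$, and hence nonnegative on $P$. The nonzero spherical function $q(x)=f(x,\norm{x}^2)$ then has the property that $q(x)>q(y)$ implies $x\succ y$.

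Suppose that $q(x)=q(y)$ and $x\succ y$. For all $d\perp(x-y)$ we have $q(x+d)=q(y+d)$ and $x+d\succ y+d$. The value $q(x+d)$ is not constant in such $d$. Otherwise $q$ would be linear with gradient parallel to $x-y$, and $q(x)=q(y)$ would force $q=0$. So $q(x+d)$ takes uncountably many values. Distinct values give disjoint nonempty intervals $(U(y+d),U(x+d))$, which is impossible. Hence $q$ represents $\succeq$. \qed

\section{Proof of Proposition~\ref{prop:incomplete}}

A relation of the stated form clearly has the four properties. Conversely, the set $C=\{\delta(x,y):x\succ y\}$ is open, because $\delta$ is an open map off the diagonal. Let $S$ be the set of nonempty finite sums of elements of $C$. It is open and closed under addition.

Suppose that $a=c_1+\cdots+c_m\in S$ is not vertical, with $m\geq2$. Add a small vector to $c_1$ and subtract it from $c_2$, so that both stay in $C$ and $\bar c_1\notin\R\bar a$. Lemma~\ref{lem:chain} then gives $a\in C$. So $S$ and $C$ have the same nonvertical elements.

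If $0\in S$, then $S$ contains both $a$ and $-a$ for some small nonvertical $a$. This gives $x\succ y\succ x$ for some $x$ and $y$, which is impossible. Hence $0\notin S$, and $x\succ y$ iff $\delta(x,y)\in S$. \qed

\end{document}
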